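\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\saw}{saw}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Stationary entrances and windings of planar random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a random walk in the plane, consider the total angle swept around a fixed point during the first $n$ steps. We find the limit law of this angle, divided by $\log n$, for every walk with zero mean and finite non-degenerate covariance. The limit is always an exponential tilt of the hyperbolic secant law, which B\'elisle obtained for walks with bounded steps. We compute the tilt by starting the walk under the Haar measure and inducing on its entrances into a disc. The tilt vanishes for symmetric walks but not in general.

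We also treat all centred walks of infinite variance that converge, after scalar norming, to a non-degenerate Gaussian law. For these walks we give a necessary and sufficient condition for a non-zero limit to exist, and show that the possible limits form a one-parameter family described by Bessel functions.
\end{abstract}

\maketitle

\section{Introduction}

Consider a random walk $S_n=X_1+\dots+X_n$ in $\R^2$, where $S_0=0$ and the increments are independent copies of a random vector $X$. Write $x\wedge y:=x_1y_2-x_2y_1$. Let $\theta(x,y)\in(-\pi,\pi)$ be the oriented angle from $x$ to $y$, with $\theta(x,y):=0$ when $x\wedge y=0$. The \emph{winding angle} of the walk about a \emph{centre} $z\in\R^2$ is
\[
\Theta_n(z):=\sum_{k=1}^n\theta(S_{k-1}-z,S_k-z).
\]
In other words, we join consecutive positions by segments and ignore the segments that contain the centre.

Spitzer~\cite{Spitzer} proved that the winding angle of planar Brownian motion at time $t$, divided by $\frac12\log t$, is asymptotically Cauchy. The heavy tails are produced by close approaches to the centre. The angle accumulated outside a disc has a different limit, the \emph{hyperbolic secant law}; see Messulam and Yor~\cite{MY} and Pitman and Yor~\cite{PY}. A random walk makes less than half a turn per step, so the second law is the one to expect for it. B\'elisle~\cite{Belisle} proved that indeed
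\begin{equation}\label{eq:sech}
\lim_{n\to\infty}\P\Big(\frac{2\Theta_n(z)}{\log n}\le y\Big)=\int_{-\infty}^y\frac{dw}{2\cosh(\pi w/2)},\qquad y\in\R,
\end{equation}
for $z=0$, when $X$ is \emph{bounded}, has zero mean and identity covariance, and satisfies a regularity condition. Unbounded increments were treated by B\'elisle~\cite{Belisle2} and Shi~\cite{Shi}, who used Brownian embedding and required spherical symmetry and moment conditions. Exact formulas for particular lattice walks were found by Budd~\cite{Budd} and Elvey Price~\cite{EP}.

To our knowledge, it has remained open whether finite variance alone suffices for~\eqref{eq:sech}, and no limit law was known for walks of infinite variance in the Gaussian domain of attraction. There are two obstacles. Near the centre the walk does not resemble Brownian motion, and it spends there a time of order $\log n$, which is the order of the whole winding angle. Far from the centre, finite variance only gives that the mean angle of a step from $x$ is $o(|x|^{-2})$. Summing this bound along the path yields $o(\log^2n)$, while $o(\log n)$ is needed.

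We will show (Theorem~\ref{thm:finite}) that for \emph{every} walk with zero mean and finite non-degenerate covariance, and for \emph{every} centre $z$, the variable $2\Theta_n(z)/\log n$ converges in distribution to the law with density
\begin{equation}\label{eq:tilt}
\frac{e^{\alpha w}\cos\alpha}{2\cosh(\pi w/2)},\qquad w\in\R,\quad\text{where }\alpha=\arctan\kappa(z).
\end{equation}
The constant $\kappa(z)$ is given explicitly in~\eqref{eq:kappa}. It vanishes for $z=0$, so B\'elisle's theorem holds with no assumption beyond the second moment. It also vanishes if $X$ is symmetric or the walk is not confined to a proper closed subgroup of $\R^2$. However, \eqref{eq:sech} is false for general centres, even if the increments are bounded. For example, if $X$ is uniform on the three cube roots of unity and $z$ lies inside a face of the triangular lattice, then $\alpha=\pm\pi/6$. Asymmetric winding laws were predicted by Drossel and Kardar~\cite{DK} for lines near a chiral defect. Here the walk is homogeneous and no defect is present.

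Our second result (Theorem~\ref{thm:infinite}) concerns walks of infinite variance attracted to a Gaussian law. Let $\ell(r)$ be the variance of $X$ truncated at level $r$. Then $\Theta_n(z)/\log n$ has a non-zero limit in distribution if and only if the function $t\mapsto\ell(e^t)$ is regularly varying. If its index is $\beta$, the limit of $2\Theta_n(z)/\log n$ is the position of a Brownian motion at the time when an independent Bessel process of dimension $1+\beta$, started at zero, hits $1$. The two theorems together characterize the walks in the Gaussian domain of attraction that satisfy~\eqref{eq:sech} (Corollary~\ref{cor:sech}). We do not consider non-Gaussian stable limits; for isotropic stable processes see Bertoin and Werner~\cite{BW}.

Our approach comes from Mijatovi\'c and Vysotsky~\cite{MV}. They regard a random walk as a stationary process started under the Haar measure, and induce this process on its entrances into a set. In this way they compare the number of level crossings of a one-dimensional walk with its local time, assuming only finite variance. A winding number counts signed crossings of a half-line, and we apply the same idea to the crossings near the centre. Kac's formula turns their contribution into the circulation of the stationary flow around the centre, which is $\kappa(z)$ up to a factor. This removes the first obstacle and leaves a smoothed angle, whose Fourier transform has compact support.

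To remove the second obstacle, we correct the smoothed angle to a martingale and show that the corrector has small Dirichlet energy. Correctors and energy bounds of this kind are in the spirit of Kipnis and Varadhan~\cite{KV}. Test functions with compactly supported Fourier transform are a classical device in the potential theory of random walks; see Port and Stone~\cite{PS}. The approximate martingale that ends the proof imitates the harmonic functions $r^{\pm s}e^{is\theta}$ familiar from the Brownian case.

\subsection{Structure of the paper}
Section~\ref{sec:setup} contains the assumptions and notation. In Section~\ref{sec:near} we use inducing to study the winding near the centre. In Section~\ref{sec:limit} we state the limit theorems and derive them from one asymptotic formula for the characteristic function of the winding angle. This formula is proved in Section~\ref{sec:far}. The Appendix contains the Fourier estimates used throughout.

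\section{Setup and notation}\label{sec:setup}

\subsection{The walk and its state space}
We always assume that
\begin{equation}\label{eq:assumption}
\E X=0\quad\text{and}\quad \E[XX^\top;|X|\le r]=\ell(r)(\Sigma+o(1))\quad\text{as }r\to\infty,
\end{equation}
where $\Sigma$ is a positive definite matrix with $\det\Sigma=1$ and $\ell$ is slowly varying. This is the classical condition for $S_n$ to converge, after scalar norming, to a non-degenerate Gaussian law. We take $\ell(r):=\E[|X|^2;|X|\le r]/\operatorname{tr}\Sigma$, which is non-decreasing, and put
\[
m(t):=\ell(e^t),\qquad\sigma^2:=\lim_{r\to\infty}\ell(r)\in(0,\infty].
\]
Every walk with zero mean and finite non-degenerate covariance satisfies~\eqref{eq:assumption}, with $\sigma^2=\sqrt{\det\operatorname{Cov}X}$.

Let $\ZZ$ be the smallest closed subgroup of $\R^2$ that carries the law of $X$. It is the plane, a union of equidistant parallel lines, or a lattice. Let $\lambda$ be the Haar measure on $\ZZ$ of \emph{density one}, meaning that the measure of a large disc is asymptotic to its area. For non-zero $v\in\ZZ$, the group $\{x\wedge v:x\in\ZZ\}$ is either $\R$ or $h\Z$ with $h>0$. Put $h(v):=0$ in the first case and $h(v):=h$ in the second, and let $h(0):=0$. We have $h(v)\le C|v|$ because $\ZZ$ contains two linearly independent vectors.

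Let $\saw(t):=t-\lfloor t\rfloor-\frac12$ for $t\notin\Z$, and $\saw(t):=0$ for $t\in\Z$. This function is odd. Define
\begin{equation}\label{eq:kappa}
\kappa(z):=\frac{2}{\sigma^2}\,\E\Big[h(X)\saw\Big(\frac{z\wedge X}{h(X)}\Big);\,h(X)>0\Big],
\end{equation}
so that $\kappa=0$ if $\sigma^2=\infty$.

\subsection{Normalized walks}
Put $\psi(\xi):=1-\E e^{i\xi\cdot X}$. We call the walk \emph{normalized} if $\Sigma=I$, $\ell(1/2)>0$, and
\begin{equation}\label{eq:normalized}
c|\xi|^2\ell(1/|\xi|)\le1-|1-\psi(\xi)|\le|\psi(\xi)|\le C|\xi|^2\ell(1/|\xi|),\qquad0<|\xi|\le2.
\end{equation}
By Lemma~\ref{lem:psi}, any walk with $\Sigma=I$ becomes normalized after multiplication by a small constant. \emph{The walk is assumed to be normalized in the rest of this section and in Sections~\ref{sec:near} and~\ref{sec:far}.} Positive constants $c,C$ may depend on the law of $X$ and on fixed parameters such as $z$, but never on $n$. By Potter's bound~\cite[Theorem~1.5.6]{BGT},
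\begin{equation}\label{eq:potter}
\ell(r)\le\ell(Rr)\le CR^{1/2}\ell(r),\qquad R\ge1,\ r\ge1/2.
\end{equation}

Choose $L=L_n\to\infty$ such that $n\,m(L)e^{-2L}\to1$. Then $L\sim\frac12\log n$, and $e^{-L}S_n$ is asymptotically standard normal by Lemma~\ref{lem:psi}. We write $o_\P(L)$ for random variables whose ratio to $L$ tends to zero in probability. Put $\jx:=2+|x|$ and, for a function $f(x,v)$ of a position and a step,
\[
\|f\|_n^2:=\E\sum_{k=1}^n|f(S_{k-1},X_k)|^2.
\]
For a function $u$ on $\R^2$, put $\delta u(x,v):=u(x+v)-u(x)$. Our Fourier convention is $u(x)=(2\pi)^{-2}\int\hat u(\xi)e^{i\xi\cdot x}d\xi$. Thus the function $x\mapsto\E\,\delta u(x,X)$ has the transform $-\psi\hat u$.

\subsection{The smoothed angle}
For a vector field $H$, denote its integral along the segment $[x,x+v]$ by
\[
H[x,v]:=\int_0^1H(x+tv)\cdot v\,dt.
\]
Let $x^\perp:=(-x_2,x_1)$ and $\omega(x):=x^\perp/|x|^2$, with $\omega(0):=0$. Then $\omega[x,v]=\theta(x,x+v)$, and the integrand here has constant sign.

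Fix a smooth non-increasing function $\chi$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Let $\eta$ be the radial Schwartz function with $\hat\eta(\xi)=\chi(|\xi|)$. Since $\omega$ is the rotated gradient of $\log|x|$, Newton's theorem gives
\begin{equation}\label{eq:V}
V(x):=(\omega*\eta)(x)=\mu(|x|)\omega(x),\qquad\text{where }\mu(r):=\int_{|y|\le r}\eta(y)\,dy.
\end{equation}
The field $V$ is smooth, and $1-\mu(r)$ decays faster than any power of $r$. Moreover,
\[
|V(x)|\le C\jx^{-1},\quad|\nabla V(x)|\le C\jx^{-2},\quad\curl V=2\pi\eta,\quad\hat V(\xi)=-2\pi i\frac{\xi^\perp}{|\xi|^2}\chi(|\xi|).
\]

The annihilator of $\ZZ$ is the zero set of $\psi$, which meets the unit disc only at the origin by~\eqref{eq:normalized}. Hence, by the Poisson summation formula, if $\lambda'$ is the Haar measure of density one on any closed group containing $\ZZ$, then
\begin{equation}\label{eq:poisson}
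\int\eta(x-y)\lambda'(dx)=1,\qquad y\in\R^2.
\end{equation}

\section{Winding near the centre by inducing}\label{sec:near}

In this section we show that the true winding angle differs from the smoothed one by a multiple of the smoothed local time $\Lambda_n:=\sum_{k=0}^{n-1}\eta(S_k)$.

\begin{theorem}\label{thm:near}
Put $K(z):=\pi\sigma^2\kappa(z)$ if $\sigma^2<\infty$, and $K(z):=0$ otherwise. Then for every $z\in\R^2$,
\[
\Theta_n(z)=\sum_{k=1}^nV[S_{k-1},X_k]+K(z)\Lambda_n+o_\P(L).
\]
\end{theorem}

Note that the sum on the right does not depend on $z$. The proof rests on an ergodic theorem for the following class of functions. We say that a real Borel function $f$ on $\ZZ\times\ZZ$ is \emph{local} if
\[
|f(x,v)|\le C\big(1+\dist(0,[x,x+v])\big)^{-3}
\]
and, for every $v$, the function $f(\cdot,v)$ on $\ZZ$ is continuous at $\lambda$-a.e.\ point. Its \emph{Haar mean} is $\bar f:=\int\E f(x,X)\lambda(dx)$.

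\begin{proposition}\label{prop:local}
Let $f$ be local. If $\bar f=0$ or $\sigma^2=\infty$, then $\sum_{k=1}^nf(S_{k-1},X_k)=o_\P(L)$.
\end{proposition}

\begin{proof}
The plane can be covered by unit squares $Q$, and
\begin{equation}\label{eq:envelope}
\sum_Q\sup_{x\in Q\cap\ZZ}|f(x,v)|\le C(1+|v|).
\end{equation}
If $\sigma^2=\infty$, then by Lemma~\ref{lem:occupation}(a) with $t=0$,
\[
\E\sum_{k=1}^n|f(S_{k-1},X_k)|\le C\,\E(1+|X|)\int_0^{L+2}\frac{dr}{m(r)}=o(L).
\]

Now let $\sigma^2<\infty$ and $\bar f=0$. The walk is topologically recurrent~\cite{CL}. Let $\P_\lambda$ be its infinite ``law'' when $S_0$ has ``distribution'' $\lambda$. By \cite[Lemmas~3.1 and~5.1]{MV}, the shift on the space of paths preserves $\P_\lambda$ and is conservative and ergodic.

Let $A$ be the open unit disc and $\mathcal C:=\{S_0\notin A,\,S_1\in A\}$. The mass $\P_\lambda(\mathcal C)$ is the total mass of the entrance measure of $A$. It is at most $\lambda(A)<\infty$, and it is positive because almost every path visits both $A$ and its complement infinitely often. By \cite[Lemma~A.2]{MV}, almost every path hits $\mathcal C$ under the shift, and the shift induced on $\mathcal C$ is ergodic and preserves the restriction of $\P_\lambda$. By Kac's formula \cite[Lemma~A.4]{MV}, for any non-negative function $f_0(x,v)$, the sum of $f_0$ along the path up to the first return to $\mathcal C$ has integral $\bar f_0$ over $\mathcal C$. Let $N_n$ be the number of entrances into $A$ by time $n$. Birkhoff's theorem for the induced shift gives
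\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\frac1{N_n}\sum_{k=1}^nf_0(S_{k-1},X_k)=\frac{\bar f_0}{\P_\lambda(\mathcal C)}\quad\text{a.s., for $\lambda$-a.e.\ starting point},
\end{equation}
whenever $\bar f_0<\infty$; the times between entrances are handled by monotonicity. By linearity, \eqref{eq:ratio} holds for all integrable $f_0$.

To reach the starting point $0$ we compare with a translated walk, as in \cite[Proposition~6.1]{MV}. For $\eps\in(0,1)$, let $f^\eps(x,v)$ and $f_\eps(x,v)$ be the supremum and the infimum of $f(x+y,v)$ over $y\in\ZZ$ with $|y|<\eps$. These functions are universally measurable, and they are integrable by~\eqref{eq:envelope}. By dominated convergence and the continuity assumption, their Haar means tend to $\bar f=0$ as $\eps\to0$. Hence
\[
\gamma_\eps:=\eps+\max\big(|\overline{f^\eps}|,|\overline{f_\eps}|\big)/\P_\lambda(\mathcal C)\to0.
\]
Pick $y\in\ZZ$ with $|y|<\eps$ such that \eqref{eq:ratio} holds for both $f^\eps$ and $f_\eps$ for the walk $y+S$. Let $N_n'$ count the entrances of this walk. Since $f_\eps(y+x,v)\le f(x,v)\le f^\eps(y+x,v)$, almost surely
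\[
\Big|\sum_{k=1}^nf(S_{k-1},X_k)\Big|\le\gamma_\eps N_n'\quad\text{for all large }n.
\]
By Lemma~\ref{lem:occupation}(a), $\E N_n'\le CL$ with $C$ independent of $y$. Apply Markov's inequality and let $\eps\to0$.
\end{proof}

Next we compute the Haar mean of the singular part $U:=\omega-V$ of the angle.

\begin{lemma}\label{lem:flux}
For every $z\in\R^2$, the function $U[x-z,v]$ is local, and its Haar mean equals $2\pi\,\E[h(X)\saw(z\wedge X/h(X));\,h(X)>0]$.
\end{lemma}

\begin{proof}
By~\eqref{eq:V}, $|U[x,v]|$ is at most $\pi$ times the maximum of $|1-\mu(|y|)|$ over $y\in[x,x+v]$. This gives the required bound. Fix $v\in\ZZ\setminus\{0\}$. The function $U[\cdot-z,v]$ is continuous off the segment $[z-v,z]$. If $\ZZ$ is a lattice, there is nothing more to check. Otherwise the segment is $\lambda$-null, unless it lies on one of the lines that form $\ZZ$. Such a line is open in $\ZZ$ and the function vanishes on it. Thus the function is local.

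The measure $\lambda_v:=\int_0^1\lambda(\cdot-tv)\,dt$ is invariant under $\ZZ$, and also under $\R v$ because $v\in\ZZ$. So it is the Haar measure of density one on $\ZZ+\R v$, and
\[
\int U[x-z,v]\lambda(dx)=\int U(y-z)\cdot v\,\lambda_v(dy).
\]
If $h(v)=0$, then $\lambda_v$ is the Lebesgue measure, and the integral vanishes since $U$ is odd and integrable.

Let $h(v)>0$. Then $\ZZ+\R v$ consists of lines parallel to $v$ with spacing $\rho:=h(v)/|v|$, and $\lambda_v$ is $\rho$ times their length measure. The integral of $\omega$ along the line $\{y:y\wedge v=d|v|\}$ in the direction $v$ is $\pi\sgn d$. By Fubini's theorem, the corresponding integral of $U$ is
\[
\Gamma(d):=\pi\big(\sgn d-(\sgn*\,\eta_1)(d)\big),
\]
where $\eta_1$ is the one-dimensional marginal of $\eta$. Therefore
\[
\int U[x-z,v]\lambda(dx)=h(v)\,\Gamma^*\Big(-\frac{z\wedge v}{|v|}\Big),\qquad\text{where }\Gamma^*(d):=\sum_{j\in\Z}\Gamma(d+j\rho).
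\]
The function $\Gamma^*$ is odd and $\rho$-periodic, so it vanishes at $0$ and $\rho/2$. On $(0,\rho)$ its derivative is $-2\pi\sum_j\eta_1(d+j\rho)$, which equals $-2\pi/\rho$ by~\eqref{eq:poisson} for $\lambda_v$. Hence $\Gamma^*(d)=-2\pi\saw(d/\rho)$. It remains to average over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
The identity $(z\cdot\nabla)V=\nabla(z\cdot V)+(\curl V)z^\perp$ gives
\[
\omega(x-z)-V(x)=U(x-z)+\nabla G(x)+H(x),
\]
where
\[
G(x):=-\int_0^1z\cdot V(x-tz)\,dt,\qquad H(x):=-2\pi z^\perp\int_0^1\eta(x-tz)\,dt.
\]
The function $G$ is bounded, so the integral of $\nabla G$ along the path is bounded. The function $H[x,v]$ is local, and its Haar mean is $-2\pi z\wedge\E X=0$ by~\eqref{eq:poisson}. The function $\eta(x)$ is local with Haar mean $1$. By Lemma~\ref{lem:flux} and~\eqref{eq:kappa}, Proposition~\ref{prop:local} applies to $U[x-z,v]+H[x,v]-K(z)\eta(x)$.
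\end{proof}

\section{Limit theorems for the winding angle}\label{sec:limit}

\subsection{Walks of finite variance}
Our first main result gives the joint law of the windings about several centres. We interpret $\sinh(s)/s$ as $1$ when $s=0$.

\begin{theorem}\label{thm:finite}
Let $S$ be any random walk in $\R^2$ with $\E X=0$ and a finite non-degenerate covariance matrix. Let $z_1,\dots,z_p\in\R^2$ and $s_1,\dots,s_p\in\R$, and put $s:=s_1+\dots+s_p$. Then
\[
\lim_{n\to\infty}\E\exp\Big(\frac{2i}{\log n}\sum_{j=1}^ps_j\Theta_n(z_j)\Big)=\Big(\cosh s-i\,\frac{\sinh s}{s}\sum_{j=1}^ps_j\kappa(z_j)\Big)^{-1}.
\]
In particular, for every $z$ the law of $2\Theta_n(z)/\log n$ converges to the law with density~\eqref{eq:tilt}.
\end{theorem}

Taking $s=0$ shows that $2(\Theta_n(z_1)-\Theta_n(z_2))/\log n$ converges to $\kappa(z_1)-\kappa(z_2)$ times a standard exponential variable. In the Brownian theorem of Pitman and Yor~\cite{PY}, each centre contributes an independent Cauchy process evaluated at the local time. For a random walk this process is replaced by the deterministic drift $\kappa(z)$.

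It is immediate from~\eqref{eq:kappa} that $\kappa(z)=0$ if $\ZZ=\R^2$, if $X$ is symmetric, or if $2z\in\ZZ$. For an example with $\kappa(z)\ne0$, let $X$ be uniform on $\{1,e^{2\pi i/3},e^{4\pi i/3}\}$. Then $\sigma^2=1/2$ and $h(X)=\sqrt3/2$. Let $z$ be an interior point of the triangle with vertices $0$, $1$, $e^{\pi i/3}$. The three values of $-z\wedge X/h(X)$ are, modulo $1$, the barycentric coordinates of $z$. So the three values of $\saw(z\wedge X/h(X))$ add up to $1/2$. This gives $\kappa(z)=1/\sqrt3$ and $\alpha=\pi/6$.

\subsection{Walks of infinite variance}
For $\beta\ge0$ define
\[
g_\beta(s):=\sum_{k=0}^\infty s^{2k}\prod_{j=1}^k\frac1{2j(2j-1+\beta)}.
\]
Thus $g_0(s)=\cosh s$ and $g_2(s)=\sinh(s)/s$, while $g_1$ is the modified Bessel function $I_0$. By Kent~\cite{Kent}, $1/g_\beta(s)=\E e^{-s^2T/2}$, where $T$ is the hitting time of $1$ by a Bessel process of dimension $1+\beta$ started at zero.

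\begin{theorem}\label{thm:infinite}
Let $S$ satisfy~\eqref{eq:assumption} with $\sigma^2=\infty$, and let $z\in\R^2$. Then $2\Theta_n(z)/\log n$ converges in distribution to a limit other than the constant $0$ if and only if $t\mapsto\ell(e^t)$ is regularly varying at infinity. If $\beta\ge0$ is the index of regular variation, the limit has the characteristic function $1/g_\beta$.
\end{theorem}

For example, a centred walk on $\Z^2$ with $\P(X=v)\sim c|v|^{-4}$ has $\ell(r)\sim\pi c\log r$, so its limit has the characteristic function $1/I_0$. The theorem also covers transient walks, such as those with $\beta>1$.

The functions $g_\beta$ are distinct, and the non-decreasing function $m$ is slowly varying if and only if $m(2t)\sim m(t)$. So the two theorems give the following.

\begin{cor}\label{cor:sech}
Under assumption~\eqref{eq:assumption}, the hyperbolic secant law~\eqref{eq:sech} holds if and only if $\kappa(z)=0$ and $\ell(r^2)\sim\ell(r)$ as $r\to\infty$.
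\end{cor}

\subsection{Proofs of the limit theorems}
Both theorems follow from the next result, which we prove in Section~\ref{sec:far}. It needs no regularity of $m$.

\begin{proposition}\label{prop:main}
Let the walk be normalized, and let $z_j$, $s_j$, $s$ be as in Theorem~\ref{thm:finite}. Put $a:=\pi^{-1}\sum_js_jK(z_j)$. Let $g$, which depends on $n$, be the solution on $[0,L]$ of
\begin{equation}\label{eq:ode}
g(t)=1+\int_0^t\frac{J(r)}{m(r)}\,dr,\qquad J(t)=-\frac{ia}{L}+\frac{s^2}{L^2}\int_0^tm(r)g(r)\,dr.
\end{equation}
Then
\[
\lim_{n\to\infty}g(L)\,\E\exp\Big(\frac iL\sum_{j=1}^ps_j\Theta_n(z_j)\Big)=1.
\]
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:finite} and~\ref{thm:infinite}]
We first reduce to normalized walks. Let $M:=\eps\Sigma^{-1/2}$. The walk $MS$ satisfies~\eqref{eq:assumption} with the identity matrix and a slowly varying function asymptotic to $\eps^2\ell$. This is because the ellipse $\{|Mx|\le r\}$ lies between two discs with radii proportional to $r$. For small $\eps$ the walk $MS$ is normalized. Passing from $(S,z)$ to $(MS,Mz)$ multiplies $h(X)$, $z\wedge X$ and $\sigma^2$ by $\eps^2$, so $\kappa$ is unchanged. The regular variation of $m$ and its index are unchanged too.

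The function $\gamma(x):=\theta(Mx,x)$ is even and takes values in $(-\pi/2,\pi/2)$. For all $x,y\in\R^2$,
\[
\theta(x,y)-\theta(Mx,My)=\gamma(y)-\gamma(x)+\gamma(y-x)\big(\I(y=0)-\I(x=0)\big).
\]
Indeed, if $x\wedge y\ne0$, both sides lie in $(-\pi,\pi)$ and agree modulo $2\pi$, and otherwise both vanish. Apply this to $x=S_{k-1}-z$ and $y=S_k-z$, and sum over $k$. The differences of $\gamma$ telescope. The last term is a local function of the walk $MS$ with zero Haar mean. By Proposition~\ref{prop:local}, the two winding angles differ by $o_\P(\log n)$. So we may assume that $S$ is normalized. Since $L\sim\frac12\log n$, it suffices to study $\Theta_n/L$.

For $\tau\in[0,1]$, equation~\eqref{eq:ode} reads
\begin{equation}\label{eq:volterra}
g(L\tau)=1-ia\int_0^\tau\frac{dt}{m(Lt)}+s^2\int_0^\tau\!\!\int_0^t\frac{m(Lr)}{m(Lt)}\,g(Lr)\,dr\,dt.
\end{equation}
The ratio of the values of $m$ is at most $1$. Hence iteration of~\eqref{eq:volterra} gives a series whose $k$th term is bounded by $Cs^{2k}/(2k)!$, and we may pass to the limit term by term.

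If $\sigma^2<\infty$, then $m(Lt)\to\sigma^2$ for every $t>0$. Therefore $g(L)\to\cosh s-ia\sigma^{-2}\sinh(s)/s$, where $a\sigma^{-2}=\sum_js_j\kappa(z_j)$. Proposition~\ref{prop:main} and L\'evy's continuity theorem give the first claim of Theorem~\ref{thm:finite}. For $p=1$ the limit is $\cos\alpha/\cosh(s-i\alpha)$, which is the characteristic function of~\eqref{eq:tilt}.

If $\sigma^2=\infty$, then $a=0$ and $g(L)=1+\sum_{k\ge1}s^{2k}c_k(L)$, where
\[
c_k(L):=\int_{0<r_1<t_1<\dots<r_k<t_k<1}\prod_{j=1}^k\frac{m(Lr_j)}{m(Lt_j)}\,dr_j\,dt_j\le\min\Big(c_1(L),\frac1{(2k)!}\Big).
\]
If $m$ is regularly varying with index $\beta$, the ratios tend to $(r_j/t_j)^\beta$. Integrating successively, we get $g(L)\to g_\beta(s)$. This proves the sufficiency in Theorem~\ref{thm:infinite} and identifies the limit.

Conversely, suppose that $\Theta_n(z)/L$ has a limit other than $0$. Since $1\le g(L)\le\cosh s$, Proposition~\ref{prop:main} shows that $g(L)$ converges for every $s$. We have $|g(L)-1-s^2c_1(L)|\le s^4$ for $|s|\le1$, so $c_1(L_n)$ converges to some $c_*\le1/2$. If $c_*$ were zero, then $g(L)\to1$ for all $s$ and the limit would be $0$. Hence $c_*>0$. Now
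\[
c_1(L)=\frac1{L^2}\int_0^Lw(t)\,dt,\qquad\text{where }w(t):=\frac1{m(t)}\int_0^tm(r)\,dr.
\]
Since $L_{n+1}/L_n\to1$, we get $\int_0^Tw\sim c_*T^2$ as $T\to\infty$. The function $t-w(t)$ is non-decreasing because $m$ is. The monotone density theorem \cite[Theorem~1.7.2]{BGT} gives $w(t)/t\to2c_*$. By the converse part of Karamata's theorem \cite[Theorem~1.6.1]{BGT}, $m$ is regularly varying with index $1/(2c_*)-1$.
\end{proof}

\section{Winding far from the centre}\label{sec:far}

In this section we prove Proposition~\ref{prop:main}. We correct the smoothed angle to a martingale, correct the function $g(\log|x|)$ in a similar way, and combine the two.

We use two estimates from the Appendix. Put $q(x):=\ell(\jx)/\jx^2$, and call the annulus $\{e^{\sqrt L}\le|x|\le e^{L-\sqrt L}\}$ the \emph{bulk}. A sequence of functions $R_n$ is \emph{negligible} if $|R_n|\le Cq$ everywhere and $R_n/q\to0$ uniformly in the bulk. By Lemma~\ref{lem:occupation}(b),
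\begin{equation}\label{eq:negligible}
\E\sum_{k<n}q(S_k)=O(L^2),\qquad\E\sum_{k<n}|R_n(S_k)|=o(L^2)\quad\text{for negligible }R_n.
\end{equation}
Next, put $\Omega_n:=\{\xi:e^{-L}/2\le|\xi|\le1\}$ and $\DD(u):=\int|\xi|^2|\hat u(\xi)|^2d\xi$. By Lemma~\ref{lem:energy}, if $\hat u$ is bounded and supported in $\Omega_n$, then
\begin{equation}\label{eq:energy}
\sup|u|^2+\|\delta u\|_n^2\le CL\,\DD(u).
\end{equation}
Below $\epsilon(\xi)$ denotes a bounded function, independent of $n$, that tends to zero as $\xi\to0$. Note that $\int_{\Omega_n}\epsilon(\xi)^2|\xi|^{-2}d\xi=o(L)$. We also write $\I_*(x,v):=\I(|v|\le\jx/2)$.

\subsection{The angular martingale}
Put $V_n(x):=e^{-L}V(e^{-L}x)$ and $W:=V-V_n$. By~\eqref{eq:V},
\[
W(x)=\big(\mu(|x|)-\mu(e^{-L}|x|)\big)\omega(x).
\]
Hence $|W(x)|\le C\jx^{-1}$, $|\nabla W(x)|\le C\jx^{-2}$ and $|W[x,v]|\le C$. In the bulk, $|W(x)|=(1+o(1))/|x|$. The transform $\hat W$ is supported in $\Omega_n$, is parallel to $\xi^\perp$, and is bounded by $C/|\xi|$.

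\begin{lemma}\label{lem:angle}
There is a real function $Y(x,v)$, depending on $n$, such that
\begin{equation}\label{eq:Ysum}
\sum_{j=1}^ps_j\Theta_n(z_j)=\sum_{k=1}^nY(S_{k-1},X_k)+o_\P(L)\quad\text{and}\quad\E Y(x,X)=\pi a\,\eta(x).
\end{equation}
Moreover, with $Y^0(x,v):=s\,(W(x)\cdot v)\I_*(x,v)$,
\begin{equation}\label{eq:Ybounds}
\sup|Y|=o(L),\qquad\|Y^0\|_n=O(L),\qquad\|Y-Y^0\|_n=o(L).
\end{equation}
\end{lemma}

\begin{proof}
The drift $b(x):=\E W[x,X]$ has the transform
\[
\hat b(\xi)=\hat W(\xi)\cdot\E\Big[X\int_0^1e^{it\xi\cdot X}dt\Big].
\]
By~\eqref{eq:vector}, the main term of this expectation is parallel to $\xi$, and so it is orthogonal to $\hat W(\xi)$. Therefore $|\hat b(\xi)|\le\epsilon(\xi)\ell(1/|\xi|)$. Define a real function $u$ by $\hat u:=\hat b/\psi$. Then $\E\,\delta u(x,X)=-b(x)$. By~\eqref{eq:normalized} we have $|\hat u(\xi)|\le C\epsilon(\xi)|\xi|^{-2}$, so $\DD(u)=o(L)$. By~\eqref{eq:energy}, $\sup|u|+\|\delta u\|_n=o(L)$. Put
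\[
Y(x,v):=s\big(W[x,v]+\delta u(x,v)\big)+\pi a\,\eta(x).
\]
This function has the required mean, and $\sup|Y|=o(L)$.

The terms $\delta u$ telescope along the path. So by Theorem~\ref{thm:near}, the first claim in~\eqref{eq:Ysum} follows once we bound $\sum_kV_n[S_{k-1},X_k]$. We have $|V_n|\le Ce^{-L}$ and
\[
|V_n[x,v]-V_n(x)\cdot v|\le C\min(e^{-2L}|v|^2,e^{-L}|v|).
\]
At $v=X$ the right-hand side has mean $O(m(L)e^{-2L})=O(1/n)$ by~\eqref{eq:tails}. In the martingale $\sum_kV_n(S_{k-1})\cdot X_k$, split $X_k$ at the level $e^L$ and centre both parts. Its $L^1$-norm is then at most
\[
Ce^{-L}\big(\sqrt{n\,m(L)}+n\,\E[|X|;|X|>e^L]\big)=O(1),
\]
again by~\eqref{eq:tails}. This proves~\eqref{eq:Ysum}.

Since $\E Y^0(x,X)^2\le Cq(x)$, we have $\|Y^0\|_n=O(L)$ by~\eqref{eq:negligible}. By the bounds on $W$,
\[
\big|W[x,v]-(W(x)\cdot v)\I_*(x,v)\big|^2\le C\min(1,|v|^4\jx^{-4}).
\]
At $v=X$ the mean of the right-hand side is negligible, by~\eqref{eq:tails} and the inequality $\min(1,y^4)\le\min(y,y^3)$. Finally, $\|\eta\|_n^2=O(L)$ by Lemma~\ref{lem:occupation}(a). Hence $\|Y-Y^0\|_n=o(L)$.
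\end{proof}

\subsection{The radial function}
Since $m$ is non-decreasing, \eqref{eq:ode} and Gronwall's inequality give
\begin{equation}\label{eq:gbounds}
|g(t)|\le C,\qquad|g'(t)|=\frac{|J(t)|}{m(t)}\le\frac CL,\qquad0\le t\le L.
\end{equation}
Put $\tau(x):=\min(\log\jx,L)$.

\begin{lemma}\label{lem:radial}
There are functions $F$ and $F_0$ on $\R^2$, depending on $n$, with the following properties.
\begin{enumerate}
\item[(a)] $\sup_x|F(x)-g(\tau(x))|\to0$.
\item[(b)] $F_0$ is radial and $|\nabla F_0(x)|\le C/(L\jx)$. With $\Delta^0(x,v):=(\nabla F_0(x)\cdot v)\I_*(x,v)$, we have $\|\delta F\|_n=O(1)$ and $\|\I_*\delta F-\Delta^0\|_n=o(1)$.
\item[(c)] For a negligible sequence $R_n$,
\[
\E\,\delta F(x,X)=-\frac{i\pi a}L\eta(x)+\frac{s^2}{2L^2}q(x)F(x)+\frac{R_n(x)}{L^2}+O\Big(\frac1{nL}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define $F-g(L)$ and $F_0-g(L)$ by their Fourier transforms, which are respectively
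\begin{equation}\label{eq:Fdef}
\frac{\pi}{\psi(\xi)}\int_0^Lm(t)g'(t)\,\partial_t\chi(e^t|\xi|)\,dt\qquad\text{and}\qquad\frac{2\pi}{|\xi|^2}\int_0^Lg'(t)\,\partial_t\chi(e^t|\xi|)\,dt.
\end{equation}
The integrands vanish unless $\frac12\le e^t|\xi|\le1$, so both transforms are supported in $\Omega_n$. For such $t$, the quantity $m(t)|\xi|^2/\psi(\xi)$ is bounded, and it tends to $2$ as $\xi\to0$ by~\eqref{eq:psi}. By~\eqref{eq:gbounds}, the second transform is bounded by $C/(L|\xi|^2)$, and the difference of the two is bounded by $\epsilon(\xi)/(L|\xi|^2)$. So~\eqref{eq:energy} gives
\begin{equation}\label{eq:FF0}
\|\delta F_0\|_n=O(1),\qquad\sup|F-F_0|+\|\delta(F-F_0)\|_n=o(1).
\end{equation}

Let $\phi$ be the radial Schwartz function with $\hat\phi(\xi)=-2\pi\chi'(|\xi|)/|\xi|$. Then $\phi(0)=1$ and
\[
F_0(x)=g(L)-\int_0^Lg'(t)\phi(e^{-t}x)\,dt.
\]
For $t\ge0$ we have $|\phi(e^{-t}x)-\I(t>\log\jx)|\le Ce^{-|t-\log\jx|}$. Hence $F_0(x)=g(\tau(x))+O(1/L)$, which with~\eqref{eq:FF0} proves (a). Differentiating under the integral gives $|\nabla^jF_0(x)|\le C/(L\jx^j)$ for $j=1,2$. Therefore
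\[
|\I_*\delta F_0-\Delta^0|^2(x,v)\le CL^{-2}\min(1,|v|^4\jx^{-4}).
\]
As in the proof of Lemma~\ref{lem:angle}, this gives $\|\I_*\delta F_0-\Delta^0\|_n=o(1)$. Now (b) follows from~\eqref{eq:FF0}.

To prove (c), put $\eta^{(t)}(x):=e^{-2t}\eta(e^{-t}x)$, whose transform is $\chi(e^t|\xi|)$. Multiply the first expression in~\eqref{eq:Fdef} by $-\psi(\xi)$, substitute $mg'=J$, and integrate by parts. By~\eqref{eq:ode},
\[
\E\,\delta F(x,X)=-\frac{i\pi a}L\eta(x)+\frac{\pi s^2}{L^2}\int_0^Lm(t)g(t)\eta^{(t)}(x)\,dt-\pi J(L)\eta^{(L)}(x).
\]
The last term is $O(m(L)e^{-2L}/L)=O(1/(nL))$. The integral is bounded by $Cq(x)$, by~\eqref{eq:potter} and the decay of $\eta$. For $x$ in the bulk, substitute $t=\log|x|+r$. For fixed $r$ we have $m(t)\sim\ell(|x|)$ and $g(t)=g(\tau(x))+o(1)$, uniformly in $x$. Also $\int_\R\eta^{(t)}(x)\,dt=1/(2\pi|x|^2)$ because $\eta$ is radial with integral $1$. By~\eqref{eq:potter} and dominated convergence, the integral in the display equals $q(x)(g(\tau(x))+o(1))/(2\pi)$ uniformly in the bulk. Together with (a), this proves (c).
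\end{proof}

\subsection{The approximate martingale}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Put $\Phi_k:=\sum_{j=1}^kY(S_{j-1},X_j)$ and $Z_k:=e^{i\Phi_k/L}F(S_k)$. By the Markov property,
\[
|\E Z_n-F(0)|\le\E\sum_{k<n}|R(S_k)|,\qquad\text{where }R(x):=\E\big[e^{iY(x,X)/L}F(x+X)\big]-F(x).
\]
We show that this bound tends to zero. Write $f_1\approx f_2$ if $\E\sum_{k<n}|f_1-f_2|(S_k)\to0$. We omit the argument $(x,X)$ under expectations. Since $F$ is bounded, Taylor's formula gives
\[
R=\E\,\delta F+\frac iLF\,\E Y-\frac1{2L^2}F\,\E Y^2+\frac iL\E[Y\delta F]+O\Big(\frac{\E|Y|^3}{L^3}+\frac{\E[Y^2|\delta F|]}{L^2}\Big).
\]
By the Cauchy--Schwarz inequality, \eqref{eq:Ybounds} and Lemma~\ref{lem:radial}(b), the total contribution of the error term is at most
\[
C\,\frac{\sup|Y|}{L}\Big(\frac{\|Y\|_n^2}{L^2}+\frac{\|Y\|_n\|\delta F\|_n}{L}\Big)=o(1).
\]
The same bounds, and the identity $Y\delta F-Y^0\Delta^0=(Y-Y^0)\delta F+Y^0(\I_*\delta F-\Delta^0)$, give
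\[
L^{-2}F\,\E Y^2\approx L^{-2}F\,\E(Y^0)^2,\qquad L^{-1}\E[Y\delta F]\approx L^{-1}\E[Y^0\Delta^0].
\]

By~\eqref{eq:assumption}, $\E[XX^\top\I_*(x,X)]=\ell(\jx)(I+o(1))$ as $|x|\to\infty$. Hence $\E(Y^0)^2-s^2q$ is negligible. The vectors $W(x)$ and $\nabla F_0(x)$ are orthogonal because $F_0$ is radial, so $L\,\E[Y^0\Delta^0]$ is negligible as well. By~\eqref{eq:negligible}, \eqref{eq:Ysum} and Lemma~\ref{lem:radial}(c),
\[
R\approx\E\,\delta F+\frac{i\pi a}L\eta F-\frac{s^2}{2L^2}qF\approx\frac{i\pi a}L\,\eta\,(F-1).
\]
By Lemma~\ref{lem:radial}(a) and~\eqref{eq:gbounds}, $|F(x)-1|\le o(1)+CL^{-1}\log\jx$ uniformly in $x$. By Lemma~\ref{lem:occupation}(a), $\E\sum_{k<n}|\eta(S_k)|\log\langle S_k\rangle=O(L)$. Thus $R\approx0$, and $\E Z_n=F(0)+o(1)=1+o(1)$.

Since $e^{-L}S_n$ is asymptotically normal, $L-\tau(S_n)$ is bounded in probability. So $F(S_n)-g(L)\to0$ in probability, and $g(L)\E e^{i\Phi_n/L}\to1$ by bounded convergence. It remains to apply~\eqref{eq:Ysum}.
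\end{proof}

\appendix
\section{Fourier estimates}

\begin{lemma}\label{lem:psi}
Assume~\eqref{eq:assumption} with $\Sigma=I$. Then, as $r\to\infty$ and $\xi\to0$,
\begin{align}
\E\min(|X|^3/r,\,r|X|)&=o(\ell(r)),\label{eq:tails}\\
\psi(\xi)&=\tfrac12|\xi|^2\ell(1/|\xi|)(1+o(1)),\label{eq:psi}\\
\E\Big[X\int_0^1e^{it\xi\cdot X}dt\Big]&=\tfrac i2\ell(1/|\xi|)\big(\xi+o(|\xi|)\big).\label{eq:vector}
\end{align}
Moreover, the walk $\eps S$ is normalized for all small $\eps>0$.
\end{lemma}

\begin{proof}
For $j\in\Z$, the event $\{2^jr<|X|\le2^{j+1}r\}$ contributes at most $C2^{-|j|}(\ell(2^{j+1}r)-\ell(2^jr))$ to~\eqref{eq:tails}. This is $o(\ell(r))$ for fixed $j$, and it is at most $C2^{-|j|/2}\ell(r)$ for large $r$ by Potter's bound. So~\eqref{eq:tails} follows by dominated convergence.

Take $r=1/|\xi|$. Since $\E X=0$,
\[
\psi(\xi)=\E[1+i\xi\cdot X-e^{i\xi\cdot X}],\qquad\E\Big[X\int_0^1e^{it\xi\cdot X}dt\Big]=\E\Big[X\int_0^1(e^{it\xi\cdot X}-1)\,dt\Big].
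\]
On $\{|X|\le r\}$, replace the integrands by their leading terms $\frac12(\xi\cdot X)^2$ and $\frac i2X(\xi\cdot X)$. On $\{|X|>r\}$, bound them by $C|X|/r$ and $2|X|$. The errors are controlled by~\eqref{eq:tails}, and the main terms are given by~\eqref{eq:assumption}. This proves~\eqref{eq:psi} and~\eqref{eq:vector}. Finally, \eqref{eq:psi} implies~\eqref{eq:normalized} on a small disc, which scaling enlarges to $\{|\xi|\le2\}$.
\end{proof}

In the remaining two lemmas the walk is normalized and $n$ is large. Put $\mathcal K(\zeta):=\sum_{k<n}|1-\psi(\zeta)|^k$. By~\eqref{eq:normalized},
\begin{equation}\label{eq:K}
\mathcal K(\zeta)\le\min\Big(n,\frac{C}{|\zeta|^2\ell(1/|\zeta|)}\Big),\qquad0<|\zeta|\le2.
\end{equation}
Use the first bound for $|\zeta|\le e^{-L}$ and the second one otherwise. Since $ne^{-2L}\sim1/m(L)$, this gives
\begin{equation}\label{eq:Kint}
\int_{|\zeta|\le e^{-t}}\mathcal K(\zeta)\,d\zeta\le C\int_t^{L+2}\frac{dr}{m(r)}\le\frac{CL}{m(t)},\qquad0\le t\le L+1.
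\end{equation}

\begin{lemma}\label{lem:occupation}
\textup{(a)} For $0\le t\le L+1$,
\[
\sum_{k<n}\sup_y\P(|S_k-y|\le e^t)\le Ce^{2t}\int_t^{L+2}\frac{dr}{m(r)}\le\frac{Ce^{2t}L}{m(t)}.
\]
\textup{(b)} The estimates~\eqref{eq:negligible} hold.
\end{lemma}

\begin{proof}
(a) We use Esseen's argument. Take a non-negative function that is at least $1$ on the unit disc and has a bounded Fourier transform supported in this disc. Evaluating it at $e^{-t}(S_k-y)$ and taking expectations gives
\[
\P(|S_k-y|\le e^t)\le Ce^{2t}\int_{|\zeta|\le e^{-t}}|1-\psi(\zeta)|^kd\zeta.
\]
Sum over $k$ and apply~\eqref{eq:Kint}.

(b) For an integer $1\le j\le L+1$, we have $q(x)\le Cm(j)e^{-2j}$ on $\{e^{j-1}<\jx\le e^j\}$. By (a), each such set contributes $O(L)$ to $\E\sum_{k<n}q(S_k)$. On $\{\jx>e^L\}$ we have $q\le C/n$ by~\eqref{eq:potter}, so this region contributes $O(1)$. This proves the first estimate. The second follows because only $O(\sqrt L)$ of these sets are not contained in the bulk.
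\end{proof}

\begin{lemma}\label{lem:energy}
If $\hat u$ is bounded and supported in $\Omega_n$, then~\eqref{eq:energy} holds.
\end{lemma}

\begin{proof}
The bound on $\sup|u|$ follows from the Cauchy--Schwarz inequality, since $\int_{\Omega_n}|\xi|^{-2}d\xi\le CL$.

Write $\ell_\xi:=\ell(1/|\xi|)$. We have $\E|e^{i\xi\cdot X}-1|^2=2\operatorname{Re}\psi(\xi)\le C|\xi|^2\ell_\xi$. Expanding $|\delta u(S_{k-1},X_k)|^2$ as a double Fourier integral and using the independence of $S_{k-1}$ and $X_k$, we get
\[
\|\delta u\|_n^2\le C\int_{\Omega_n}\int_{\Omega_n}|\xi||\hat u(\xi)|\;|\xi'||\hat u(\xi')|\;\sqrt{\ell_\xi\ell_{\xi'}}\;\mathcal K(\xi-\xi')\,d\xi\,d\xi'.
\]
The kernel is symmetric. By Schur's test with the weight $1/|\xi|$, it suffices to show that
\begin{equation}\label{eq:schur}
\int_{\Omega_n}\sqrt{\ell_\xi\ell_{\xi'}}\;\mathcal K(\xi-\xi')\,\frac{d\xi'}{|\xi'|}\le\frac{CL}{|\xi|},\qquad\xi\in\Omega_n.
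\end{equation}

If $|\xi-\xi'|\le|\xi|/2$, then $|\xi'|$ and $\ell_{\xi'}$ are comparable to $|\xi|$ and $\ell_\xi$. This region contributes at most $CL/|\xi|$ by~\eqref{eq:Kint} with $e^{-t}=|\xi|$.

Otherwise, let $r_+$ and $r_-$ be the larger and the smaller of $|\xi|$ and $|\xi'|$. Then $r_+/4\le|\xi-\xi'|\le2r_+$. By~\eqref{eq:K} and~\eqref{eq:potter},
\[
\sqrt{\ell_\xi\ell_{\xi'}}\;\mathcal K(\xi-\xi')\le Cr_+^{-2}(r_+/r_-)^{1/4}.
\]
So this region contributes at most
\[
C|\xi|^{-7/4}\int_{|\xi'|\le|\xi|}|\xi'|^{-5/4}d\xi'+C|\xi|^{-1/4}\int_{|\xi'|>|\xi|}|\xi'|^{-11/4}d\xi'\le\frac C{|\xi|}.
\]
This proves~\eqref{eq:schur}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Belisle} C. B\'elisle. Windings of random walks. \emph{Ann. Probab.}, 17:1377--1402, 1989.

\bibitem{Belisle2} C. B\'elisle. Windings of spherically symmetric random walks via Brownian embedding. \emph{Statist. Probab. Lett.}, 12:345--349, 1991.

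\bibitem{BW} J. Bertoin and W. Werner. Stable windings. \emph{Ann. Probab.}, 24:1269--1279, 1996.

\bibitem{BGT} N. H. Bingham, C. M. Goldie, and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{Budd} T. Budd. Winding of simple walks on the square lattice. \emph{J. Combin. Theory Ser. A}, 172:105191, 2020.

\bibitem{CL} K. L. Chung and T. Lindvall. On recurrence of a random walk in the plane. \emph{Proc. Amer. Math. Soc.}, 78:285--287, 1980.

\bibitem{DK} B. Drossel and M. Kardar. Winding angle distributions for random walks and flux lines. \emph{Phys. Rev. E}, 53:5861--5871, 1996.

\bibitem{EP} A. Elvey Price. Counting lattice walks by winding angle. \emph{S\'em. Lothar. Combin.}, 84B, 2020.

\bibitem{Kent} J. Kent. Some probabilistic properties of Bessel functions. \emph{Ann. Probab.}, 6:760--770, 1978.

\bibitem{KV} C. Kipnis and S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.}, 104:1--19, 1986.

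\bibitem{MY} P. Messulam and M. Yor. On D. Williams' ``pinching method'' and some applications. \emph{J. London Math. Soc. (2)}, 26:348--364, 1982.

\bibitem{MV} A. Mijatovi\'c and V. Vysotsky. Stationary entrance chains and applications to random walks. Preprint, arXiv, March 2024.

\bibitem{PY} J. Pitman and M. Yor. Asymptotic laws of planar Brownian motion. \emph{Ann. Probab.}, 14:733--779, 1986.

\bibitem{PS} S. C. Port and C. J. Stone. Potential theory of random walks on Abelian groups. \emph{Acta Math.}, 122:19--114, 1969.

\bibitem{Shi} Z. Shi. Windings of Brownian motion and random walks in the plane. \emph{Ann. Probab.}, 26:112--131, 1998.

\bibitem{Spitzer} F. Spitzer. Some theorems concerning 2-dimensional Brownian motion. \emph{Trans. Amer. Math. Soc.}, 87:187--197, 1958.

\end{thebibliography}

\end{document}
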